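\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{obs}{Observation}
\newcommand{\eop}{\hspace*{\fill}$\blacksquare$\bigskip}
\newcommand{\openeop}{\hspace*{\fill}$\square$\bigskip}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{\bf Chv\'atal's Condition and the Number of\\
  Forcibly Hamiltonian Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Bauer, Lesniak, Nevo and Schmeichel conjectured that Chv\'atal's sufficient
condition for a graphical sequence to be forcibly hamiltonian is almost
surely also necessary. We settle this question, both for a random forcibly
hamiltonian sequence and for a random graphical sequence.

\vspace{1.5mm}\noindent
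In the first sense the answer is no: the proportion of forcibly hamiltonian
sequences of length $n$ that satisfy the condition is bounded away from
both $0$ and $1$. There are $\Omega(4^n/n^{5/4})$ exceptions, where
$\Omega(2^n/\sqrt n)$ were known. In the second sense the answer is yes:
the exceptions form a proportion $O(n^{-1/12})$ of all graphical sequences.

\vspace{1.5mm}\noindent
We also determine which part of the condition is almost surely necessary in
the first sense. If $\omega(n)\to\infty$, then almost every forcibly
hamiltonian sequence satisfies the condition at all indices
$i\ge\omega(n)$. No constant can replace $\omega(n)$.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. We write $G\cup H$ for a
disjoint union and $G+H$ for a join. The constants implied by $O$, $\Omega$
and $\Theta$ are absolute.

Degree sequences $\pi=(d_1\le\dots\le d_n)$ are listed in nondecreasing
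order, with exponents indicating repeated terms. A graph with degree
sequence $\pi$ is a \textit{realization} of $\pi$. A sequence is
\textit{graphical} if it has a realization, and \textit{forcibly
hamiltonian} if, in addition, all its realizations are hamiltonian. The
classical sufficient condition is due to Chv\'atal.

\begin{thm}[\cite{C72}]\label{thm:chv}
  A graphical sequence $\pi=(d_1\le\dots\le d_n)$ with $n\ge3$ is forcibly
  hamiltonian if
  \begin{equation}\label{eq:chv}
    d_i\le i\;\Longrightarrow\;d_{n-i}\ge n-i,\qquad
    \text{for $1\le i<\tfrac12n$}.
  \end{equation}
\end{thm}

We say that $\pi$ \textit{fails at $i$} if $1\le i<\frac12n$, $d_i\le i$
and $d_{n-i}\le n-i-1$. Such a sequence is termwise at most the degree
sequence of the nonhamiltonian graph $K_i+(\overline{K_i}\cup K_{n-2i})$.
Thus no monotone degree condition improves on~\eqref{eq:chv};
see~\cite{survey} for a survey of results of this kind. Nevertheless,
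\eqref{eq:chv} is not necessary. Nash-Williams~\cite{NW71} found forcibly
hamiltonian sequences violating it for every $n\ge5$, and Bauer, Lesniak
and Schmeichel~\cite{BLS21} extended his construction to obtain
$\Omega(2^n/\sqrt n)$ of them. This is still a very small number, in view
of the following result of Balister, Donderwinkel, Groenland, Johnston and
Scott.

\begin{thm}[\cite{BDGJS}]\label{thm:count}
  The number of graphical sequences of length $n$ is $\Theta(4^n/n^{3/4})$.
\end{thm}

In 2020, Bauer, Lesniak, Nevo and Schmeichel proposed that the exceptions
are negligible.

\begin{conj}[\cite{BLNS20}]\label{conj}
  With probability tending to $1$ as $n\to\infty$, condition~\eqref{eq:chv}
  is also necessary for a graphical sequence to be forcibly hamiltonian.
\end{conj}

Let $\cG_n$ be the set of graphical sequences of length $n$, let $\cH_n$
consist of those that are forcibly hamiltonian, and let $\cC_n$ consist of
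those that satisfy~\eqref{eq:chv}. The content of Conjecture~\ref{conj}
depends on the set from which the sequence is drawn, and we treat both
natural choices. For $\cH_n$ it asserts that $|\cC_n|/|\cH_n|\to1$, which
we call the \textit{strong form}. For $\cG_n$ it asserts that
$|\cH_n\setminus\cC_n|/|\cG_n|\to0$, which we call the \textit{weak form}.
Our first theorem shows that the strong form is false and the weak form is
true.

\begin{thm}\label{thm:main}
  There is a constant $\varepsilon>0$ such that
  \[\varepsilon\le\frac{|\cC_n|}{|\cH_n|}\le1-\varepsilon
    \qquad\text{for all $n\ge12$}.\]
  Moreover, each of $|\cC_n|$, $|\cH_n|$ and $|\cH_n\setminus\cC_n|$ is
  $\Omega(4^n/n^{5/4})$ and $O(4^n/n^{5/6})$. In particular,
  $|\cH_n\setminus\cC_n|/|\cG_n\setminus\cC_n|=O(n^{-1/12})$.
\end{thm}

Our second theorem shows that the strong form fails only on account of the
small indices.

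\begin{thm}\label{thm:tight}
  The number of sequences in $\cH_n$ that fail at $i$, and at no larger
  index, is $O(i^{-6/5}|\cC_n|)$. Hence the proportion of sequences in
  $\cH_n$ that fail at some index $i\ge k$ is $O(k^{-1/5})$, uniformly
  in~$n$.
\end{thm}

In Section~\ref{s2} we construct the exceptional sequences. In
Section~\ref{s3} we use a factor theorem to show that a sequence failing at
$i$ can be realized by a subgraph of $K_i+(\overline{K_i}\cup K_{n-2i})$,
except in two special situations. Section~\ref{s4} contains estimates for
$|\cC_n|$ and related quantities. With these, we show in Section~\ref{s5}
that both special situations are rare, and we deduce the two theorems.

We end the introduction with the encoding of degree sequences used
in~\cite{BDGJS}. Given integers $0\le d_1\le\dots\le d_n\le n-1$, put
$e_j=n-1-d_{n+1-j}$, so that $e_1\le\dots\le e_n$ is the complementary
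sequence, and put $d_0=e_0=0$. The \textit{word} of $\pi$ is the binary
word of length $2n-1$ with ones in positions $j+d_j$, $1\le j\le n$.
Counted from the right, these ones are in positions $j+e_j$. Let $a(m)$ and
$b(m)$ be the numbers of ones among the first $m$ and the last $m$ letters,
respectively. For $0\le m\le n-1$, set
\[X_m=b(m)-a(m),\qquad Y_m=m-a(m)-b(m),\qquad Z_m=Y_1+\dots+Y_m.\]
Then $(X_m,Y_m)$ is a walk in $\mathbb Z^2$, the \textit{walk of $\pi$}.
Its $m$th step is a unit step left, right, up or down, and these four
possibilities correspond to the four choices for the $m$th letters from the
two ends of the word.

More generally, a walk may start in any \textit{state}
$(X_0,Y_0,Z_0)\in\mathbb Z^3$, with $Z_m=Z_{m-1}+Y_m$; the default is
$(0,0,0)$. A walk of $N$ steps is \textit{admissible} if $Z_m\ge0$ for
$1\le m\le N$, $Y_N\in\{0,-1\}$, and $Z_N$ is even. It is \textit{good} if
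also $X_m+|Y_m|\ge1$ for $1\le m\le N$.

\begin{thm}[{\cite[Section~2.1]{BDGJS}}]\label{thm:walk}
  The map taking $\pi$ to its walk is a bijection from $\cG_n$ onto the set
  of admissible walks of $n-1$ steps.
\end{thm}

Admissibility does not involve $X$, but Chv\'atal's condition does.

\begin{obs}\label{obs:cone}
  For $1\le i<\frac12n$, the sequence $\pi$ fails at $i$ if and only if
  $X_{2i}+|Y_{2i}|\le0$. For $n\ge3$, the sequences in $\cC_n$ correspond
  to the good walks of $n-1$ steps.
\end{obs}

\noindent\textbf{Proof:}\quad We have $d_i\le i$ if and only if
$a(2i)\ge i$, that is, $X_{2i}+Y_{2i}\le0$. Similarly, $d_{n-i}\le n-i-1$
means $e_{i+1}\ge i$, which holds if and only if $b(2i)\le i$, that is,
$X_{2i}-Y_{2i}\le0$. For the second statement, note that $X_m+|Y_m|$
changes by $\pm1$ at each step. If it is positive at all even times
$m\ge2$, then it is at least $2$ at those times, and so it is positive at
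the odd times too.\eop

\section{Forcibly hamiltonian sequences that violate Chv\'atal's
  condition}\label{s2}

The following construction is an instance of Tyshkevich's
composition~\cite{T00} of a split graph with an arbitrary graph.

\begin{thm}\label{thm:con}
  Let $k\ge2$, $r=k(k+1)$, and $n=n'+(k+1)^2$ with $n'\ge3$. If
  $\pi'=(d'_1\le\dots\le d'_{n'})$ is forcibly hamiltonian, then
  \[\pi=k^{k+1}\,(d'_1+r)\cdots(d'_{n'}+r)\,(n-k-1)^r\]
  is forcibly hamiltonian and fails at $k$.
\end{thm}

This alone refutes the strong form of Conjecture~\ref{conj}. Indeed, the
case $k=2$ gives
\begin{equation}\label{eq:nine}
  |\cH_n\setminus\cC_n|\ge|\cH_{n-9}|\qquad\text{for $n\ge12$}.
\end{equation}
So $|\cC_n|/|\cH_n|\to1$ would imply $|\cH_{n-9}|/|\cH_n|\to0$, which is
impossible because $1\le|\cH_n|\le4^n$.

\bigskip\noindent
\textbf{Proof of Theorem \ref{thm:con}:}\quad The sequence $\pi$ is
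nondecreasing, with $d_k=k$ and $d_{n-k}=n-k-1$, so it fails at $k$. To
realize it, join $K_r$ to a realization of $\pi'$, and add $k+1$ vertices
whose neighborhoods partition $K_r$ into sets of size $k$.

Now take any realization. Let $L$ consist of its first $k+1$ vertices and
$U$ of its last $r$ vertices. Of the $(k+1)r$ pairs between $L$ and $U$, at
most $k|L|=r$ are edges and at most $k|U|=kr$ are nonedges. Both bounds are
therefore attained. Hence each vertex of $U$ has exactly one neighbor in
$L$ and is adjacent to all other vertices outside $L$, while each vertex of
$L$ has all its $k\ge2$ neighbors in $U$. Since $U$ is a clique and these
neighborhoods are disjoint, some path with both ends in $U$ has vertex set
$L\cup U$. The remaining vertices induce a realization of $\pi'$, which has
a spanning path. The two paths combine into a hamiltonian cycle.\eop

\section{A necessary condition for forcible hamiltonicity}\label{s3}

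For $h\ge1$, call $\pi$ \textit{$h$-smooth at $i$} if, for all
$0\le j\le n$,
\begin{equation}\label{eq:smooth}
\begin{aligned}
  |(d_j-d_i)-(j-i)|&\le\tfrac1{10}|j-i|+h,\\
  |(e_j-e_{i+1})-(j-i-1)|&\le\tfrac1{10}|j-i-1|+h.
\end{aligned}
\end{equation}

\begin{thm}\label{thm:nec}
  Suppose $\pi\in\cH_n$ fails at $i$ and is $h$-smooth at $i$. Then
  $X_{2i}$, $Y_{2i}$ and $Z_{2i}$ are all $O(h^4)$.
\end{thm}

So a forcibly hamiltonian sequence can fail at $i$ only if it is not smooth
there, or if its walk has nearly returned to its initial state. The proof
uses the following theorem of Fulkerson, Hoffman and McAndrew.

\begin{thm}[\cite{FHM65}]\label{thm:fhm}
  Let $\Gamma$ be a connected graph in which any two vertex-disjoint odd
  cycles are joined by an edge, and let $d(v)$, $v\in V(\Gamma)$, be
  nonnegative integers with even sum. Then $\Gamma$ has a spanning subgraph
  with degrees $d(v)$ if and only if, for all disjoint
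  $P,Q\subseteq V(\Gamma)$,
  \[\Phi(P,Q):=\sum_{v\in P}d(v)+
    \sum_{v\in Q}\bigl(|N_\Gamma(v)\setminus P|-d(v)\bigr)\ge0.\]
\end{thm}

As in the treatment of Tutte pairs in~\cite[Section~4]{BBHKS12}, we will
choose an extremal violating pair and obtain degree bounds by moving one
vertex at a time. For $0\le p,q\le n$, define
\[\sigma(p,q)=\sum_{j=1}^pd_j+\sum_{j=1}^qe_j-pq.\]
If $\pi$ is graphical and $p+q\le n$, then $\sigma(p,q)\ge0$, since each
pair between the first $p$ and the last $q$ vertices of a realization is
either an edge or a nonedge. Also, the identity
$\sum_{k\le m}a(k)=\sum_{j=1}^{a(m)}(m+1-j-d_j)$ and its analogue for $b$
give
\begin{equation}\label{eq:area}
  Z_m=\sigma\bigl(a(m),b(m)\bigr)+\tfrac12Y_m(Y_m+1).
\end{equation}

\medskip\noindent
\textbf{Proof of Theorem \ref{thm:nec}:}\quad Put $\alpha=i-d_i\ge0$ and
$\beta=e_{i+1}-i\ge0$. Take vertices $v_1,\dots,v_n$ with $d(v_j)=d_j$, and
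let
\[I=\{v_1,\dots,v_i\},\quad M=\{v_{i+1},\dots,v_{n-i}\},\quad
  S=\{v_{n-i+1},\dots,v_n\}.\]
Let $\Gamma$ consist of the clique on $M\cup S$ and all edges between $I$
and $S$. Since $\Gamma-S$ has $i+1$ components, $\Gamma$ is not
hamiltonian, and so no spanning subgraph of $\Gamma$ realizes $\pi$. Every
cycle of $\Gamma$ meets the clique $M\cup S$, so Theorem~\ref{thm:fhm}
applies. Choose disjoint $P,Q$ with $\Phi=\Phi(P,Q)$ minimum and, subject
to this, with $|P|+|Q|$ minimum. Then $\Phi<0$. Vertices in the same class
$I$, $M$ or $S$ are interchangeable in $\Gamma$, so we may assume that $P$
meets each class in an initial segment and $Q$ meets each class in a final
segment.

\begin{obs}\label{obs:move}
  We have $v\in P$ if and only if $d(v)<|N_\Gamma(v)\cap Q|$, and $v\in Q$
  if and only if $d(v)>|N_\Gamma(v)\setminus P|$.
\end{obs}

\noindent\textbf{Proof:}\quad Adding a vertex $v\notin P\cup Q$ to $P$
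changes $\Phi$ by $d(v)-|N_\Gamma(v)\cap Q|$, and adding it to $Q$ changes
$\Phi$ by $|N_\Gamma(v)\setminus P|-d(v)$. Thus such a vertex satisfies
neither inequality. Deleting a vertex from $P$ or $Q$ strictly increases
$\Phi$, so that vertex satisfies the corresponding inequality. No vertex
satisfies both, as $P$ and $Q$ are disjoint.\openeop

Write $p_M=|P\cap M|$, $q_I=|Q\cap I|$, and so on, and put
$u=|I\setminus P|$ and $s=|S\setminus Q|$. Let $\nu$ count the ordered
pairs $(v,w)$ of distinct vertices that are nonadjacent in $\Gamma$ and
have $v\in Q$, $w\notin P$. Then
\begin{equation}\label{eq:phi}
  \Phi=\sum_{v\in P}d(v)+\sum_{v\in Q}\bigl(n-1-d(v)\bigr)-|P||Q|-\nu
  \;\ge\;\sigma(|P|,|Q|)-\nu.
\end{equation}
In particular, every pair with $\Phi<0$ has $\nu>0$. We claim that there
are $p,q\in\{0,\dots,n\}$ such that
\begin{equation}\label{eq:claim}
  \alpha,\ \beta,\ p-i,\ q-i\text{ and }\sigma(p,q)\text{ are all }O(h^2).
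\end{equation}

\medskip\noindent
\textsc{Case 1:}\quad $q_I=0$.

\smallskip
Here $\nu=uq_M$, so $u,q_M\ge1$. By Observation~\ref{obs:move}, a vertex of
$Q\cap M$ has $d(v)\ge|Q|$. The same then holds for every vertex of $S$,
and so $p_S=0$. If $s=0$, then every $v\in I\setminus P$ has
$d(v)=i=|N_\Gamma(v)\cap Q|$. Adding these vertices to $P$ would preserve
$\Phi$ and make $\nu=0$. Hence $s\ge1$. Now~\eqref{eq:phi} becomes
\begin{equation}\label{eq:case1}
  \Phi=\sigma(i-u,i-s)+\sum_{j=i+1}^{i+p_M}(d_j-i+s)
  +\sum_{j=i+1}^{i+q_M}(e_j-i)-p_Mq_M.
\end{equation}
Since $e_j\ge i$ for $j>i$, and $\Phi<0$, it follows that $p_M\ge1$.

Put $\gamma=d_i-i+s$. Applying Observation~\ref{obs:move} to
$v_{i-u+1}\notin P$ and to $v_{n-i+s}\notin P\cup Q$, we get
$d_{i-u+1}\ge i-s$ and $e_{i-s+1}\ge|P|=i-u+p_M$. By~\eqref{eq:smooth},
\begin{align*}
  \gamma&\ge d_i-d_{i-u+1}\ge\max\{0,\tfrac9{10}(u-1)-h\},\\
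  \beta+u-p_M&\ge e_{i+1}-e_{i-s+1}\ge\max\{0,\tfrac9{10}s-h\}.
\end{align*}
Consequently $\gamma\ge0$ and
\begin{equation}\label{eq:us}
  u\le2\gamma+3h,\qquad s\le2(\beta+u+h),\qquad p_M\le2(\beta+\gamma)+3h.
\end{equation}
Let $T=\max\{p_M,q_M\}$. Bounding the two sums in~\eqref{eq:case1} from
below by means of~\eqref{eq:smooth}, we obtain
\begin{equation}\label{eq:T}
  \sigma(i-u,i-s)+\gamma p_M+\beta q_M+\tfrac12(p_M-q_M)^2
  <\tfrac1{10}T^2+4hT.
\end{equation}
All terms on the left are nonnegative. If $\min\{p_M,q_M\}\le\frac12T$, the
last of them is at least $\frac18T^2$. Otherwise, \eqref{eq:us} gives
$\gamma p_M+\beta q_M\ge\frac12T(\beta+\gamma)\ge\frac18T^2-hT$. Either
way, $T\le200h$. As $p_M,q_M\ge1$, it now follows from~\eqref{eq:T} that
$\sigma(i-u,i-s)$, $\gamma$ and $\beta$ are $O(h^2)$. By~\eqref{eq:us}, so
are $u$, $s$ and $\alpha=s-\gamma$. Thus~\eqref{eq:claim} holds with
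$(p,q)=(i-u,i-s)$.\openeop

\noindent
\textsc{Case 2:}\quad $q_I\ge1$.

\smallskip
By Observation~\ref{obs:move},
\begin{equation}\label{eq:low}
  i\ge d_i\ge d_{i-q_I+1}>i-p_S\ge q_S.
\end{equation}
Hence $p_S\ge1$, and the same observation gives
\begin{equation}\label{eq:high}
  d_{n-i+p_S}<q_I+q_M+q_S.
\end{equation}
Put $w=p_S+|M|-q_M\ge p_S$ and $T=q_I+q_M+w$. The indices $i-q_I+1$ and
$n-i+p_S$ differ by $T-1$, and $i$ lies between them. So
\eqref{eq:smooth}, \eqref{eq:low} and~\eqref{eq:high} yield
$\frac9{10}T\le q_I+q_M+O(h)$, that is, $w\le\frac1{10}T+O(h)$.

Next, \eqref{eq:low} gives $d_i-d_{i-q_I+1}<w$, whence $q_I\le2w+O(h)$. If
$q_M\ge1$, then $d_{n-i-q_M+1}\ge q_M+q_S$ by Observation~\ref{obs:move}.
With~\eqref{eq:high}, this gives $e_{i+q_M}-e_{i+1}<q_I$. So in any event
$q_M\le2q_I+O(h)$. Altogether $T\le7w+O(h)\le\frac7{10}T+O(h)$, and
therefore $T=q_I+|M|+p_S=O(h)$.

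It follows that $\alpha<p_S=O(h)$ and $\beta\le n-1-d_i-i<|M|+\alpha=O(h)$.
By~\eqref{eq:high} we have $q_S>d_i-T$, so $s=O(h)$. Since
$d_{i-u+1}\ge i-s$ by Observation~\ref{obs:move}, smoothness gives
$u=O(h)$. Both vertices of a pair counted by $\nu$ lie in
$(I\setminus P)\cup M$, so $0\le\sigma(|P|,|Q|)<\nu=O(h^2)$
by~\eqref{eq:phi}. Thus~\eqref{eq:claim} holds with
$(p,q)=(|P|,|Q|)$.\openeop

Since $j+d_j$ and $j+e_j$ are strictly increasing in $j$, we have
$i\le a(2i)\le i+\alpha$ and $i-\beta\le b(2i)\le i$. So $X_{2i}$ and
$Y_{2i}$ are $O(h^2)$. By~\eqref{eq:claim}, we can pass from $(p,q)$ to
$(a(2i),b(2i))$ in $O(h^2)$ unit steps. Each step changes $\sigma$ by
$\pm(d_j-k)$ or $\pm(e_j-k)$ with $j,k=i+O(h^2)$, and this is $O(h^2)$ by
smoothness. Hence $Z_{2i}=O(h^4)$ by~\eqref{eq:area}.\eop

\section{Counting the sequences that satisfy Chv\'atal's
  condition}\label{s4}

A \textit{random walk} has independent steps, uniform over the four
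directions. Given the whole sequence $(Y_m)$, its horizontal steps are
independent uniform signs. Let $g(N)$ be the probability that a random walk
of $N$ steps is good, with $g(0)=1$. By Observation~\ref{obs:cone},
\begin{equation}\label{eq:cn}
  |\cC_n|=4^{n-1}g(n-1)\qquad\text{for $n\ge3$}.
\end{equation}
We need the following estimate for walks avoiding a quadrant; see
also~\cite{DW15} for general cones.

\begin{thm}[\cite{BM16}]\label{thm:cone}
  A random walk satisfies $X_m+|Y_m|\ge0$ for all $m\le N$ with probability
  $O(N^{-1/3})$.
\end{thm}

\begin{lem}\label{lem:bounds}
  For $N\ge1$, we have $g(N)=\Omega(N^{-5/4})$ and $g(N)=O(N^{-5/6})$.
\end{lem}

\noindent\textbf{Proof:}\quad By Theorems~\ref{thm:count}
and~\ref{thm:walk}, a random walk of $N-1$ steps is admissible with
probability $\Omega(N^{-3/4})$. Given $(Y_m)$, it has $X_m\ge0$ throughout
with probability $\Omega(N^{-1/2})$. A right step followed by such a walk
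is good. For the upper bound, apply Theorem~\ref{thm:cone} to the first
$\lfloor N/2\rfloor$ steps. Given these steps, $Y_N\in\{0,-1\}$ has
probability $O(N^{-1/2})$.\eop

These bounds do not match, so we compare values of $g$ with each other
directly.

\begin{lem}\label{lem:compare}
  For all $N\ge0$ and $k\ge1$,
  \[\text{\rm(a)}\quad g(N+k)=O\bigl(k^{13}g(N)\bigr),\qquad
    \text{\rm(b)}\quad g(N)=O\bigl(k^{5/4}g(N+k)\bigr).\]
\end{lem}

\noindent\textbf{Proof:}\quad For~(a), Lemma~\ref{lem:bounds} allows us to
assume that $N$ is large and $k\le N^{1/10}$. Let $\lambda\in\{0,1\}$ have
the parity of $k$. Call a block of $k$ steps \textit{neutral} if its
displacement is $(\lambda,0)$. A random block is neutral with probability
$\rho=\Omega(1/k)$. Call a walk of $N+k$ steps \textit{typical} if
\begin{itemize}
\item $|Y_m|\le N^{3/5}$ for all $m$;
\item it has at least $N/100$ left steps at times in $[1,N/8]$, and at
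  least $N/100$ left steps at times of each parity in $[N/4,3N/8]$;
\item for at least $\rho N/(10k)$ multiples $t$ of $k$ in $[N/2,3N/4]$, the
  steps $t+1,\dots,t+k$ form a neutral block.
\end{itemize}
By Chernoff's bounds, a random walk is atypical with probability
$\exp(-\Omega(N^{1/5}))$. So by Lemma~\ref{lem:bounds}, at least half of
the good walks of $N+k$ steps are typical.

Take a typical good walk. Choose one of these neutral blocks, and put
$z=Y_{t+1}+\dots+Y_{t+k}$, so that $|z|\le N^{7/10}$. Choose left steps at
times $j\le N/8$ and $j'\in[N/4,3N/8]$ with $j'-j\equiv z\pmod2$. Now
replace step $j$ by an up step and step $j'$ by a down step, and delete the
block. The effect is as follows.
\begin{itemize}
\item At times in $[j,j')$, both $X$ and $Y$ increase by $1$, and $Z$
  increases.
\item At times in $[j',t]$, $X$ increases by $2$, $Y$ is unchanged, and $Z$
  increases.
\item After the block, $X$ increases by $2-\lambda$, $Y$ is unchanged, and
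  $Z$ increases by the positive even number $j'-j-z$.
\end{itemize}
The result is therefore a good walk of $N$ steps.

There were $\Omega(\rho N^3/k)$ ways to perform this operation. Conversely,
the original walk is determined by the new walk together with $j$, $j'$,
$t$ and the deleted block, for which there are at most
$N^2\cdot(N/k)\cdot\rho4^k$ choices. Hence
$4^{N+k}g(N+k)=O(4^k\cdot4^Ng(N))$, which proves~(a).

For~(b), let $W$ and $W'$ be good walks of $N$ and $\ell$ steps. Take a
right step, then $W$, then an up step or a right step according as $W$ ends
with $Y=-1$ or $Y=0$. We are now in a state with $X\ge1$, $Y=0$ and $Z$
even and nonnegative, and appending $W'$ gives a good walk. Thus
$g(N+\ell+2)\ge\frac1{16}g(N)g(\ell)$, and~(b) follows for $k\ge2$ from
Lemma~\ref{lem:bounds}. For $k=1$, we have $g(N)\le16g(N+2)=O(g(N+1))$
by~(a).\eop

Next we show that a favorable initial state helps by at most a polynomial
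factor. For an integer $R\ge1$, let $g_R(N)$ be the maximum, over
$|y|,|z|\le R$, of the probability that a random walk of $N$ steps from the
state $(R,y,z)$ is good.

\begin{lem}\label{lem:start}
  For all $N\ge0$ and $R\ge1$, we have $g_R(N)=O(R^{38}g(N))$.
\end{lem}

\noindent\textbf{Proof:}\quad Since $g_R(N)$ is nondecreasing in $R$, we
may assume that $R$ is large. Fix $y,z$ attaining the maximum. We have
$\Pr(Y_m=k)=4^{-m}\binom{2m}{m+k}$. By the reflection principle, $Y$ goes
from $0$ to $k\ge0$ in $m$ steps without becoming negative with probability
$\Pr(Y_m=k)-\Pr(Y_m=k+2)$. For $m=R^2$ and $k\le2R$, this is
$\Omega(R^{-3})$.

Consider three consecutive stages of $R^2$ steps each. With probability
$\Omega(R^{-9})$, the coordinate $Y$ goes from $0$ to $R$ while staying at
least $0$, then from $R$ to $R$ while staying at least $R$, and then from
$R$ to $y$ while staying at least $y$. (For the last stage, reverse time.)
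The stages add at least $R$, $R^3$ and $-R^3$ to $Z$, so $Z$ stays
nonnegative and ends at least $R$.

Excluding the walks with fewer than $R^2$ horizontal steps costs only
$\exp(-\Omega(R^2))$. Given any of the remaining sequences $(Y_m)$, the
reflection principle shows that $X$ stays nonnegative and ends at least $R$
with probability $\Omega(R^{-3})$. Precede such a walk by the steps (right,
right, right) or (right, up, down), whichever makes the final value of $Z$
congruent to $z$ modulo $2$.

We have reached a state with $X\ge R$, $Y=y$, and $Z-z$ even and
nonnegative. Appending any $N$ steps that are good from $(R,y,z)$ therefore
gives a good walk. Hence $g(N+3R^2+3)=\Omega(R^{-12}g_R(N))$, and
Lemma~\ref{lem:compare}\,(a) completes the proof.\eop

Our last estimate is a routine local bound.

\begin{lem}\label{lem:local}
  A random walk is in any given state at time $m\ge1$ with probability
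  $O(m^{-5/2})$.
\end{lem}

\noindent\textbf{Proof:}\quad The characteristic function of $(Y_m,Z_m)$ at
$(s,t)\in[-\pi,\pi]^2$ is
\[\prod_{j=1}^m\cos^2\frac{s+jt}2\le
  \exp\Bigl(-\sum_{j=1}^m\sin^2\frac{s+jt}2\Bigr)=
  \exp\Bigl(-\frac{m-D\cos(s+\theta)}2\Bigr),\]
where $\theta$ depends only on $m$ and $t$, and
$D=|\sin(mt/2)/\sin(t/2)|$ satisfies $m-D=\Omega(\min\{m,m^3t^2\})$ for
$m\ge2$. The integral over $s$ is $O(e^{-(m-D)/2}(1+D)^{-1/2})$, and
integrating this over $t$ gives $O(m^{-2})$. So each value of $(Y_m,Z_m)$
has probability $O(m^{-2})$.

Except with probability $e^{-\Omega(m)}$, at least $m/4$ steps are
horizontal. Given any such $Y_1,\dots,Y_m$, each value of $X_m$ has
probability $O(m^{-1/2})$.\eop

\section{Counting the forcibly hamiltonian sequences}\label{s5}

\textbf{Proof of Theorem \ref{thm:tight}:}\quad Put $N=n-1$ and
$h=i^{1/4000}$. Let $\pi\in\cH_n$ fail at $i$ and at no larger index. As in
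Observation~\ref{obs:cone}, its walk satisfies
\begin{equation}\label{eq:after}
  X_m+|Y_m|\ge1\qquad\text{for $2i<m\le N$},
\end{equation}
except possibly when $m=N=2i+1$. By~\eqref{eq:cn}, it suffices to show that
a random walk of $N$ steps is the walk of such a sequence with probability
$O(i^{-6/5}g(N))$. We bound two contributions separately.

\bigskip\noindent
\textsc{Case 1:}\quad \textit{$\pi$ is $h$-smooth at $i$.}

\smallskip
By Theorem~\ref{thm:nec}, the state at time $2i$ lies in $[-R,R]^3$, for an
integer $R=O(h^4)$ with $R\ge2$. By Lemma~\ref{lem:local}, this has
probability $O(R^3i^{-5/2})$. The remaining $N-2i$ steps form a good walk
from $(R,Y_{2i},Z_{2i})$. This follows from~\eqref{eq:after}, or from
$R\ge2$ when $N=2i+1$. By Lemmas~\ref{lem:start}
and~\ref{lem:compare}\,(b), the contribution of this case is
\[O\bigl(R^3i^{-5/2}g_R(N-2i)\bigr)=O\bigl(R^{41}i^{-5/4}g(N)\bigr)
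  =O\bigl(i^{-6/5}g(N)\bigr),\]
since $R^{41}=O(i^{0.041})$.\openeop

\noindent
\textsc{Case 2:}\quad \textit{$\pi$ is not $h$-smooth at $i$.}

\smallskip
Call a string of $\ell$ consecutive letters \textit{unbalanced} if its
numbers of zeros and ones differ by at least $\ell/21$. By Hoeffding's
inequality, a random string is unbalanced with probability at most
$2e^{-\ell/882}$. We claim that, for some $\ell>h$, the word of $\pi$ has
an unbalanced string of length $\ell$ within its first or its last
$m=6i+\ell$ letters.

Suppose the first inequality in~\eqref{eq:smooth} is false for some $j$.
Consider the string between positions $i+d_i$ and $j+d_j$, including the
later position only. It has $|j-i|$ ones and $|d_j-d_i|$ zeros, and these
numbers differ by more than $\frac1{10}|j-i|+h$. So it is unbalanced, has
length $\ell>h$, and ends by position $i+d_i+\ell\le2i+\ell$. The second
inequality is treated in the same way, reading from the right. If it is
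false for $j=0$, the resulting string begins at the end of the word. If it
is true for $j=0$, then $i+1+e_{i+1}\le6i$, and any $j$ for which it is
false gives the required string. This proves the claim.

Fix $\ell$, and suppose first that $m\le N$. The existence of such a string
is determined by the first $m$ steps of the walk, and has probability
$O(me^{-\ell/882})$. The state at time $m$ lies in $[-m^2,m^2]^3$, and
by~\eqref{eq:after} the remaining steps are good from that state. By
Lemmas~\ref{lem:start} and~\ref{lem:compare}\,(b), the contribution of this
$\ell$ is
\[O\bigl(me^{-\ell/882}g_{m^2}(N-m)\bigr)=
  O\bigl(m^{79}e^{-\ell/882}g(N)\bigr).\]
If $m>N$, note that only $O(Ne^{-\ell/882}4^N)$ binary words of length
$2N+1$ contain an unbalanced string of length $\ell$. The same bound then
follows from Lemma~\ref{lem:bounds}. Finally,
$\sum_{\ell>h}(6i+\ell)^{79}e^{-\ell/882}=O(i^{-2})$, because $h$ is a
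fixed positive power of $i$.\openeop

This proves the first statement of the theorem. The second follows by
summing over $i\ge k$, since $\cC_n\subseteq\cH_n$.\eop

\noindent
\textbf{Proof of Theorem \ref{thm:main}:}\quad Summing the bound of
Theorem~\ref{thm:tight} over all $i\ge1$ gives
$|\cH_n\setminus\cC_n|=O(|\cC_n|)$. In the other direction,
\eqref{eq:nine}, \eqref{eq:cn} and Lemma~\ref{lem:compare}\,(a) give
\[|\cH_n\setminus\cC_n|\ge|\cC_{n-9}|=\Omega(|\cC_n|)
  \qquad\text{for $n\ge12$}.\]
So $|\cC_n|$ and $|\cH_n\setminus\cC_n|$ are within constant factors of
each other, which is the first assertion. The remaining assertions follow
from~\eqref{eq:cn}, Lemma~\ref{lem:bounds} and Theorem~\ref{thm:count}.\eop

By Theorem~\ref{thm:tight}, if $\omega(n)\to\infty$, then almost every
sequence in $\cH_n$ satisfies~\eqref{eq:chv} at all indices
$i\ge\omega(n)$. The requirement $\omega(n)\to\infty$ cannot be dropped.
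For fixed $k\ge2$ and large $n$, Theorem~\ref{thm:con} provides at least
$|\cC_{n-(k+1)^2}|$ sequences in $\cH_n$ that fail at $k$. By
Lemma~\ref{lem:compare}\,(a) and Theorem~\ref{thm:main}, they form a
proportion of $\cH_n$ that is bounded below by a positive constant
depending only on $k$.

Our arguments do not show that the ratio in Theorem~\ref{thm:main} has a
limit, although we expect that it does.

\begin{conj}
  The ratio $|\cC_n|/|\cH_n|$ converges as $n\to\infty$.
\end{conj}

\end{document}
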